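\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bj}{\mathbf j}
\newcommand{\bh}{\mathbf h}

\begin{document}

\begin{center}\Large\bf
Universality at the origin of the spectrum\\ via the maximum principle
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Kuijlaars and Vanlessen on the
Bessel kernel limit for the ensembles
$\frac1{Z_n}|\det M|^{2\alpha}e^{-n\tr V(M)}dM$ at the origin. The
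hypotheses and the error term of order $1/n$ are unchanged. In particular,
the equilibrium measure may live on several intervals and may have singular
points. Near the origin the orthogonal polynomials are combinations of two
Bessel functions with analytic coefficients, and the theorem follows once
these coefficients are known to be bounded. We get this from the maximum
principle and two elementary estimates for polynomials. No steepest descent
analysis is needed.
\end{abstract}

\section{Introduction}

Let $\alpha>-1/2$, and give the $n\times n$ Hermitian matrices the
probability distribution
\begin{equation}\label{ensemble}
    \frac1{Z_n}|\det M|^{2\alpha}e^{-n\tr V(M)}\,dM .
\end{equation}
Write $p_k(x)=\gamma_kx^k+\cdots$, $\gamma_k>0$, for the orthonormal
polynomials of the weight
\[
    w_n(x)=|x|^{2\alpha}e^{-nV(x)},\qquad x\in\R,
\]
suppressing their dependence on $n$. The correlation functions of the
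eigenvalues are determinants built from the kernel
\begin{align}
    K_n(x,y)&=\sqrt{w_n(x)w_n(y)}\,\sum_{k=0}^{n-1}p_k(x)p_k(y)\nonumber\\
    &=\sqrt{w_n(x)w_n(y)}\;c_n\,
    \frac{p_n(x)p_{n-1}(y)-p_{n-1}(x)p_n(y)}{x-y},
    \qquad c_n=\frac{\gamma_{n-1}}{\gamma_n},\label{CD}
\end{align}
the second line being the Christoffel--Darboux formula.

Akemann, Damgaard, Magnea and Nishigaki \cite{ADMN} and Kanzieper and
Freilikher \cite{KF} found that the scaling limit of $K_n$ at the origin is
\begin{equation}\label{Bessel}
    \mathbb J_\alpha^o(u,v)=\pi\sqrt u\sqrt v\,
    \frac{J_{\alpha+\frac12}(\pi u)J_{\alpha-\frac12}(\pi v)
    -J_{\alpha-\frac12}(\pi u)J_{\alpha+\frac12}(\pi v)}{2(u-v)} .
\end{equation}
They worked with even $V$ and assumed regular behavior of the recurrence
coefficients. Kuijlaars and Vanlessen \cite{KV} required only that
\begin{align}
    &V:\R\to\R\ \text{ is real analytic},\label{V1}\\
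    &V(x)/\log(1+x^2)\to+\infty\ \text{ as }|x|\to\infty,\label{V2}\\
    &\psi(0)>0.\label{V3}
\end{align}
Here $\psi$ is the density of the equilibrium measure $\mu$, the unique
probability measure on $\R$ that minimizes
$\iint\log|s-t|^{-1}d\mu(s)d\mu(t)+\int V d\mu$.
The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[Kuijlaars and Vanlessen]\label{main}
Let $\alpha>-1/2$ and let $V$ satisfy \eqref{V1}--\eqref{V3}. Then, as
$n\to\infty$,
\begin{equation}\label{universality}
    \frac1{n\psi(0)}K_n\left(\frac u{n\psi(0)},\frac v{n\psi(0)}\right)
    =\mathbb J_\alpha^o(u,v)+O\left(\frac{u^\alpha v^\alpha}n\right),
\end{equation}
uniformly for $u,v$ in bounded subsets of $(0,\infty)$.
\end{theorem}

\begin{remark}
We treat $u$ and $v$ of either sign at once, see \eqref{final}. This also
proves the extension stated in \cite[Remark 1.2]{KV}.
\end{remark}

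The proof in \cite{KV} applies the Deift--Zhou steepest descent method
\cite{DZ}, as developed in \cite{DKMVZ}, to the Riemann--Hilbert problem (RH
problem) of Fokas, Its and Kitaev \cite{FIK}. It involves a Szeg\H o
function on several intervals, a global parametrix made of theta functions,
Airy parametrices at the endpoints, an existence proof for parametrices at
the singular points, and small norm theory. Kuijlaars and Mo \cite{KM} later
replaced the theta functions by meromorphic differentials. Piorkowski
\cite{Pio} showed, for fixed weights on $[-1,1]$, that a priori estimates
can take the place of local parametrices. There are also methods that avoid
RH problems, starting with Lubinsky's \cite{Lub}. See \cite{LL} for the sine
kernel with varying weights, and \cite{Danka,ELW} for power singularities of
a fixed measure. These give limits without the rate in \eqref{universality}.

\medskip

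Our proof uses none of the constructions just listed from \cite{KV}. In a
fixed disk around the origin we divide the matrix of orthogonal polynomials
and their Cauchy transforms by a matrix of Bessel functions with the same
jump. The quotient $E$ is analytic. The theorem does not require asymptotics
for $E$, only that $E$ stays bounded as $n\to\infty$. For this it suffices to
have upper bounds on the boundary circle, and these may even blow up like a
power of $1/|\Im z|$. Such bounds come from rounding the measure $n\mu$ in two
ways. Rounding the mass of each interval up to an integer gives a bound for
the polynomials. Rounding to unit point masses gives a bound for the Cauchy
transforms.

Several ingredients are borrowed. The Bessel matrix is a form, without
lenses, of the model in \cite{Van,KV}. A bounded analytic factor, and the way
it enters the kernel, are taken from \cite[Section 7]{KV}, where boundedness
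is the outcome of the whole steepest descent analysis. The use of a priori
bounds is close in spirit to \cite{Pio}, which however keeps the lenses and
the global parametrix. Correcting a multivalued function by a bounded factor
goes back to Widom \cite{Widom}, and discretizing an equilibrium measure is
a classical device, see \cite{Rak,Totik}. What we add is a direct proof that
$E$ is bounded. Apart from textbook analysis and formulas for Bessel
functions, we quote only the two standard properties of $\mu$ stated in
Section \ref{sec:eq}.

\medskip

Section \ref{sec:bounds} contains the estimates for the polynomials and
their Cauchy transforms. The factor $E$ is introduced and bounded in Section
\ref{sec:local}, and Theorem \ref{main} is deduced in Section
\ref{sec:proof}.

\section{Bounds for the orthogonal polynomials}\label{sec:bounds}

Throughout, $n$ is large and $\|\cdot\|$ is the norm of $L^2(w_n\,dx)$. The
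positive constants $C,c$ may change from line to line. They depend only on
$V$, $\alpha$ and the compact sets under consideration.

\subsection{The equilibrium measure}\label{sec:eq}

Let $S$ be the support of $\mu$, let $I$ be the convex hull of $S$, and put
\[
    U(z)=\int\log|z-t|\,d\mu(t),\qquad F(x)=\mu((-\infty,x]).
\]
Under \eqref{V1} and \eqref{V2} the following is known, see \cite{DKM},
\cite[Section 3]{DKMVZ} and \cite{ST}.
\begin{enumerate}
\item[(a)] $S$ is a finite union of disjoint compact intervals $S_j$. On each
$S_j$, the function $\psi^2$ is the restriction of a real analytic function
which vanishes at both endpoints of $S_j$, but not identically.
\item[(b)] There is a constant $\ell$ with $2U-V\le\ell$ on $\R$ and
$2U-V=\ell$ on $S$.
\end{enumerate}
Adding a constant to $V$ changes neither $K_n$ nor $\mu$, so we assume
$\ell=0$. We set $\psi=0$ off $S$. By (a), $\psi^2$ is Lipschitz on $\R$, say
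with constant $\Lambda$. Since $\psi$ is bounded, $U$ is continuous on $\C$
and
\begin{equation}\label{Ugrowth}
    c(1+|z|)\le e^{U(z)}\le C(1+|z|),\qquad z\in\C.
\end{equation}

Let $\Pi$ be the monic polynomial whose zeros are the zeros in $S$ of the
analytic functions in (a), with multiplicity, and let $d=\deg\Pi$. Then
$|\Pi|\le C\psi^2$ on $S$, and $\Pi$ vanishes at all endpoints of the $S_j$.
So we can fix $\varepsilon>0$ such that
\begin{equation}\label{radius}
    \varepsilon|\Pi(x)|\le
    \begin{cases}
        \psi(x)^2/(2\Lambda),&x\in S,\\
        \dist(x,S),&x\in I\setminus S.
    \end{cases}
\end{equation}

\subsection{Rounding to integer masses}

Let $m=\lceil\alpha\rceil$, so that $m\ge0$.

\begin{lemma}\label{lem:upper}
For every polynomial $P$ of degree at most $n$, and for $z$ in a compact
subset of $\C$,
\begin{equation}\label{upper}
    |z^mP(z)|\dist(z,S)\le C\|P\|\,e^{nU(z)}.
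\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be the measure on $S$ whose restriction to each $S_j$ is a multiple
of $\mu$ with mass $\lceil(n+m+1)\mu(S_j)\rceil$. These masses are integers,
so
\[
    G(z)=\exp\left(-\int\log(z-t)\,d\nu(t)\right)
\]
is single-valued and analytic in $\C\setminus S$, and $|G|$ extends
continuously to $\C$. The density of $\nu-n\mu$ is bounded uniformly in $n$.
Therefore $c\le|G|e^{nU}\le C$ on compact sets.

The total mass of $\nu$ is at least $n+m+1$, so $z^mP(z)G(z)$ vanishes at
infinity. Cauchy's formula, with the contour shrunk to $S$, gives
\[
    |z^mP(z)G(z)|\dist(z,S)\le\frac1\pi\int_S|x^mP(x)|\,|G(x)|\,dx
    \le C\int_S|P(x)|\,|x|^\alpha e^{-nV(x)/2}dx,
\]
since $U=V/2$ on $S$ and $m\ge\alpha$. The last integral is at most $C\|P\|$.
\end{proof}

\subsection{Rounding to point masses}

\begin{lemma}\label{lem:Q}
There is a monic polynomial $Q$ of degree $n-1$, with all zeros in $I$, such
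that
\begin{equation}\label{Qnorm}
    \|Q\|+\|xQ\|\le C
\end{equation}
and, for $z$ in a compact subset of $\C$,
\begin{equation}\label{Qlower}
    |Q(z)|\ge c\,|\Pi(z)|\dist(z,I)\,e^{nU(z)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $N=n-1-d$, let $t_k$ be the smallest solution of $NF(t)=k-\frac12$, and
put
\[
    T(z)=\prod_{k=1}^N(z-t_k),\qquad Q=\Pi\,T.
\]
The number of $t_k\le t$ equals $NF(t)+\sigma(t)$, where
\[
    \sigma(t)=s(NF(t)),\qquad s(y)=\lfloor y+\tfrac12\rfloor-y .
\]
Note that $|\sigma|\le\frac12$ and that $\sigma=0$ off $I$. For $z\notin I$,
integration by parts gives
\begin{equation}\label{parts}
    \log|T(z)|-NU(z)=\int\log|z-t|\,d\sigma(t)
    =\int_I\sigma(t)\Re\frac1{z-t}\,dt.
\end{equation}
The modulus of the last integral is at most half the variation of
$t\mapsto\log|z-t|$ on $I$. This function has at most two monotone pieces, so
\begin{equation}\label{offI}
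    \bigl|\log|T(z)|-NU(z)\bigr|\le\log\left(1+\frac{|I|}{\dist(z,I)}\right),
    \qquad z\notin I.
\end{equation}
This proves \eqref{Qlower}. For \eqref{Qnorm} it is enough to show that
\begin{equation}\label{Qreal}
    |Q(x)|\le C(1+|x|)^de^{NU(x)},\qquad x\in\R.
\end{equation}
Indeed, \eqref{Qreal}, \eqref{Ugrowth} and $2U\le V$ give
\[
    (1+x^2)Q(x)^2w_n(x)\le C|x|^{2\alpha}e^{n(2U(x)-V(x))}
    \le C|x|^{2\alpha}e^{2U(x)-V(x)},
\]
and the right-hand side is integrable by \eqref{V2}.

For $x\notin I$, \eqref{Qreal} follows from \eqref{offI}, because $\Pi$
vanishes at the endpoints of $I$. Now let $x\in I$ with $Q(x)\ne0$, and put
$r=\varepsilon|\Pi(x)|$. Since $\sigma$ is Lipschitz near $x$, \eqref{parts}
holds at $z=x$ as a principal value. We separate the part $|t-x|>r$ and find
\[
    \log|T(x)|-NU(x)\le\log\frac{|I|}r+B,\qquad
    B=\int_0^r\frac{\sigma(x-\tau)-\sigma(x+\tau)}\tau\,d\tau .
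\]
We claim that $B\le4$. Then $|Q(x)|\le e^4|I|\varepsilon^{-1}e^{NU(x)}$,
which completes the proof.

If $x\notin S$, then $\sigma$ is constant on $(x-r,x+r)$ by \eqref{radius},
and $B=0$. If $x\in S$, then \eqref{radius} gives, for $0<\tau\le r$,
\[
    \tfrac12\psi(x)^2\le\psi(x\pm\tau)^2\le\tfrac32\psi(x)^2,\qquad
    \frac d{d\tau}\bigl[\tau^2\psi(x\pm\tau)^2\bigr]
    \ge\tau\psi(x)^2-\Lambda\tau^2>0 .
\]
Let $\tau_0=\min\{r,1/(N\psi(x))\}$. As $NF+\sigma$ is nondecreasing,
\[
    \sigma(x-\tau)-\sigma(x+\tau)\le N\bigl(F(x+\tau)-F(x-\tau)\bigr)
    \le3N\psi(x)\tau,
\]
so $(0,\tau_0)$ contributes at most $3$ to $B$. If $\tau_0<r$, we write on
$[\tau_0,r]$
\[
    \frac{\sigma(x\pm\tau)}\tau
    =\Bigl[s\bigl(NF(x\pm\tau)\bigr)\,N\psi(x\pm\tau)\Bigr]\cdot
    \frac1{N\tau\psi(x\pm\tau)} .
\]
The integral of the first factor over any subinterval is, up to sign, an
integral of $s$ over an interval, and so has modulus at most $1/8$. The
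second factor is positive, decreasing, and at most $\sqrt2$ at $\tau_0$. By
the second mean value theorem, $[\tau_0,r]$ contributes at most
$2\sqrt2/8<1$ to $B$. The claim follows.
\end{proof}

\subsection{The polynomials and their Cauchy transforms}

Define the column vectors
\begin{equation}\label{pq}
    \bp(z)=\begin{pmatrix}p_n(z)\\p_{n-1}(z)\end{pmatrix},\qquad
    \bq(z)=\frac1{\pi i}\int_\R\frac{\bp(x)w_n(x)}{x-z}\,dx
    \quad(z\notin\R).
\end{equation}

\begin{lemma}\label{lem:pq}
We have $c_n\le C$. If $\delta>0$ is fixed and $\Pi(\pm\delta)\neq0$, then
\begin{equation}\label{pqbounds}
    |\bp(z)|\le\frac{Ce^{nU(z)}}{|\Im z|},\qquad
    |\bq(z)|\le\frac{Ce^{-nU(z)}}{|\Im z|^2},
    \qquad\text{for }|z|=\delta,\ z\notin\R.
\end{equation}
\end{lemma}

\begin{proof}
The bound for $\bp$ is contained in Lemma \ref{lem:upper}. The polynomial
$x\mapsto(Q(x)-Q(z))/(x-z)$ has degree $n-2$, so it is orthogonal to both
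entries of $\bp$. Hence
\[
    Q(z)\bq(z)=\frac1{\pi i}\int_\R\frac{Q(x)\bp(x)w_n(x)}{x-z}\,dx .
\]
By the Cauchy--Schwarz inequality and \eqref{Qnorm}, the right-hand side is
$O(1/|\Im z|)$. Now \eqref{Qlower} gives the bound for $\bq$.

The function $p_{n-1}/Q$ is analytic off $I$ and equals $\gamma_{n-1}$ at
infinity. On a fixed circle surrounding $I$ it is bounded by $C$, because of
\eqref{upper} and \eqref{Qlower}. So $\gamma_{n-1}\le C$. Also
$1/\gamma_n=\int xQ\,p_nw_n\,dx\le\|xQ\|\le C$. Thus $c_n\le C$.
\end{proof}

\section{Factorization near the origin}\label{sec:local}

\subsection{The local variable}

By \eqref{V3} we can fix $\delta>0$ so that $V$ and $\psi$ extend
analytically to a disk $D$ centered at $0$ of radius larger than $\delta$,
with $\Re\psi>0$ in $D$. Then $D\cap\R\subset S$ and $\Pi(\pm\delta)\ne0$.
Put
\[
    f(z)=\pi\int_0^z\psi(t)\,dt,\qquad
    \rho(z)=\left(\frac{nf(z)}z\right)^{\alpha}e^{nV(z)/2},\qquad z\in D.
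\]
Since $\Re\psi>0$, we have $\Re(f(z)/z)>0$, and $\Im f(z)$ has the sign of
$\Im z$. With the principal branch, $\rho$ is analytic and zero-free in $D$,
and
\begin{equation}\label{rho}
    \rho(x)\sqrt{w_n(x)}=|nf(x)|^\alpha,\qquad x\in D\cap\R,\ x\ne0 .
\end{equation}

The boundary value from above of $\int\log(z-t)\,d\mu(t)$ at $x\in D\cap\R$
is
\[
    U(x)+i\pi(1-F(x))=\tfrac12V(x)-if(x)+i\pi(1-F(0)).
\]
So this function equals $\frac12V-if$ plus an imaginary constant in the upper
half of $D$. Taking real parts and using symmetry, we obtain
\begin{equation}\label{Ulocal}
    U(z)=\tfrac12\Re V(z)+|\Im f(z)|,\qquad z\in D.
\end{equation}

\subsection{The Bessel matrix}

With principal branches, let
\[
    \bj(\zeta)=\zeta^{\frac12-\alpha}
    \begin{pmatrix}J_{\alpha+\frac12}(\zeta)\\[1ex]
        J_{\alpha-\frac12}(\zeta)\end{pmatrix},\qquad
    \bh(\zeta)=\zeta^{\frac12+\alpha}
    \begin{pmatrix}H^{(1)}_{\alpha+\frac12}(\zeta)\\[1ex]
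        H^{(1)}_{\alpha-\frac12}(\zeta)\end{pmatrix},
    \qquad\Im\zeta>0.
\]
By the power series of $J_\nu$, the vector $\bj$ extends to an entire
function that is real on $\R$, with odd first entry and even second entry.
For $\Im\zeta<0$ we set $\bh(\zeta)=-\overline{\bh(\bar\zeta)}$. Subscripts
$\pm$ denote boundary values on $\R$ from above and below.

\begin{lemma}\label{lem:Psi}
The matrix $\Psi=(\bj,\bh)$ is analytic in $\C\setminus\R$ and has the
following properties.
\begin{enumerate}
\item[\rm(a)] $\det\Psi=2i/\pi$.
\item[\rm(b)] $\Psi_+(\zeta)=\Psi_-(\zeta)
    \begin{pmatrix}1&2|\zeta|^{2\alpha}\\0&1\end{pmatrix}$
    for $\zeta\in\R\setminus\{0\}$.
\item[\rm(c)] $|\bj(\zeta)|\le C|\zeta|^{-\alpha}e^{|\Im\zeta|}$ and
    $|\bh(\zeta)|\le C|\zeta|^{\alpha}e^{-|\Im\zeta|}$ for $|\zeta|\ge1$.
\item[\rm(d)] $\bh(\zeta)=O(1+|\zeta|^{2\alpha})$ as $\zeta\to0$.
\end{enumerate}
\end{lemma}

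\begin{proof}
By symmetry, (a), (c) and (d) need only be checked for $\Im\zeta>0$. We use
formulas from \cite[Sections 9.1, 9.2]{AS}. Part (a) is the Wronskian
relation $J_{\nu+1}H^{(1)}_\nu-J_\nu H^{(1)}_{\nu+1}=2i/(\pi\zeta)$.

Part (b) says that $\Re\bh_+=|\zeta|^{2\alpha}\bj$. For $\zeta=t>0$ this
holds since $\Re H_\nu^{(1)}(t)=\Re H_\nu^{(2)}(t)=J_\nu(t)$. For $\zeta=-t$,
the relation $H^{(1)}_\nu(te^{\pi i})=-e^{-\nu\pi i}H^{(2)}_\nu(t)$ shows
that the entries of $\bh_+(-t)$ are
$\mp t^{\frac12+\alpha}H^{(2)}_{\alpha\pm\frac12}(t)$. Their real parts are
the entries of $t^{2\alpha}\bj(-t)$, by parity.

For large $\zeta$ we have $J_\nu(\zeta)=O(|\zeta|^{-1/2}e^{|\Im\zeta|})$ if
$\Re\zeta\ge0$, and $H^{(1)}_\nu(\zeta)=O(|\zeta|^{-1/2}e^{-\Im\zeta})$ if
$0\le\arg\zeta\le\pi$. With the parity of $\bj$ this gives (c). For small
$\zeta$, $H^{(1)}_\nu(\zeta)$ is $O(|\zeta|^{-|\nu|})$ if $\nu\ne0$ and
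$O(\log(1/|\zeta|))$ if $\nu=0$. This gives (d).
\end{proof}

\subsection{The analytic factor}

For $z\in D\setminus\R$ we define
\begin{equation}\label{E}
    Y(z)=\left(\frac{\bp(z)}{\rho(z)},\ \rho(z)\bq(z)\right),\qquad
    E(z)=Y(z)\,\Psi(nf(z))^{-1}.
\end{equation}
Up to normalization, $Y$ is the solution of the RH problem of \cite{FIK}. In
terms of the entries of $\bj$ and $\bh$, evaluated at $nf(z)$, Lemma
\ref{lem:Psi}(a) gives
\begin{equation}\label{Eexplicit}
    E=\frac\pi{2i}\left[\frac{\bp}{\rho}\,\bigl(h_2,\,-h_1\bigr)
    +\rho\,\bq\,\bigl(-j_2,\,j_1\bigr)\right].
\end{equation}

\begin{lemma}\label{lem:E}
The matrix $E$ extends analytically to $D$, and $\det E=1/(2c_n)$. Moreover,
$E$ and $E'$ are bounded on $|z|\le\delta/2$, uniformly in $n$.
\end{lemma}

\begin{proof}
The Sokhotski--Plemelj formula gives $\bq_+-\bq_-=2\bp\,w_n$ on
$\R\setminus\{0\}$. By \eqref{rho} and Lemma \ref{lem:Psi}(b), $Y$ and
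$\Psi(nf)$ therefore have the same jump, and $E$ is analytic in
$D\setminus\{0\}$.

To remove the singularity at $0$, fix $n$ and choose $\beta\in(0,1)$ with
$\beta>-2\alpha$. Then $\bp\,w_n\in L^{1/\beta}(\R)$, so
$\bq(z)=O(|\Im z|^{-\beta})$ by H\"older's inequality. By \eqref{Eexplicit}
and Lemma \ref{lem:Psi}(d), also $E(z)=O(|\Im z|^{-\beta})$ near $0$. Hence
$\int_{|z|=t}|E(z)|\,|dz|\to0$ as $t\to0$, and the Laurent series of $E$ has
no negative powers.

By the Christoffel--Darboux formula and orthogonality,
\[
    \det Y(z)=\frac1{\pi i}\int\frac{\det(\bp(z),\bp(x))}{x-z}\,w_n(x)\,dx
    =\frac i{\pi c_n}\int\sum_{k=0}^{n-1}p_k(z)p_k(x)\,w_n(x)\,dx
    =\frac i{\pi c_n}.
\]
Thus $\det E=1/(2c_n)$.

Now let $|z|=\delta$, $z\notin\R$. Then $cn\le|nf(z)|\le Cn$. From
\eqref{pqbounds}, \eqref{Ulocal} and Lemma \ref{lem:Psi}(c) we get
\begin{align*}
    |\bp/\rho|&\le Cn^{-\alpha}e^{n|\Im f|}\,|\Im z|^{-1},&
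    |\bh(nf)|&\le Cn^{\alpha}e^{-n|\Im f|},\\
    |\rho\,\bq|&\le Cn^{\alpha}e^{-n|\Im f|}\,|\Im z|^{-2},&
    |\bj(nf)|&\le Cn^{-\alpha}e^{n|\Im f|}.
\end{align*}
In both products in \eqref{Eexplicit} the dependence on $n$ cancels, so that
$|E(z)|\le C|\Im z|^{-2}$. On this circle $|z^2-\delta^2|=2\delta|\Im z|$.
The maximum principle therefore gives
\[
    \bigl|(z^2-\delta^2)^2E(z)\bigr|\le C\qquad\text{for }|z|\le\delta .
\]
So $|E|\le C$ for $|z|\le3\delta/4$, and Cauchy's estimate bounds $E'$ for
$|z|\le\delta/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The function
\[
    L(\xi,\eta)=\frac{\det(\bj(\xi),\bj(\eta))}{2(\xi-\eta)}
\]
is entire in both variables, and \eqref{Bessel} can be written as
\begin{equation}\label{JL}
    \mathbb J_\alpha^o(u,v)=\pi(\pi^2uv)^\alpha L(\pi u,\pi v),\qquad u,v>0.
\end{equation}

Let $x\ne y$ be nonzero points of $[-\delta/2,\delta/2]$, and put
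$\xi=nf(x)$, $\eta=nf(y)$. The first column of $Y=E\,\Psi(nf)$, together with
\eqref{rho}, gives $\sqrt{w_n(x)}\,\bp(x)=|\xi|^\alpha E(x)\bj(\xi)$. So
\eqref{CD} becomes
\[
    K_n(x,y)=|\xi\eta|^\alpha\,c_n\,
    \frac{\det\bigl(E(x)\bj(\xi),\,E(y)\bj(\eta)\bigr)}{x-y}.
\]
We write $E(x)=E(y)+(E(x)-E(y))$ in the first column and use
$c_n\det E=\frac12$. This yields
\[
    \frac{K_n(x,y)}{|\xi\eta|^\alpha}=\frac{\xi-\eta}{x-y}\,L(\xi,\eta)
    +c_n\det\left(\frac{E(x)-E(y)}{x-y}\,\bj(\xi),\ E(y)\bj(\eta)\right).
\]
By Lemmas \ref{lem:pq} and \ref{lem:E}, the last term has modulus at most
$C|\bj(\xi)|\,|\bj(\eta)|$.

Now take $x=u/(n\psi(0))$ and $y=v/(n\psi(0))$, with $u\ne v$ in a bounded
subset of $\R\setminus\{0\}$. Since $f$ is analytic with $f(0)=0$ and
$f'(0)=\pi\psi(0)$, we have uniformly
\[
    \frac\xi{\pi u}=1+O\Bigl(\frac1n\Bigr),\qquad
    \frac\eta{\pi v}=1+O\Bigl(\frac1n\Bigr),\qquad
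    \frac1{n\psi(0)}\,\frac{\xi-\eta}{x-y}=\pi+O\Bigl(\frac1n\Bigr).
\]
As $\bj$ and $L$ are entire, it follows that
\begin{equation}\label{final}
    \frac1{n\psi(0)}K_n\left(\frac u{n\psi(0)},\frac v{n\psi(0)}\right)
    =|\pi^2uv|^\alpha\left(\pi L(\pi u,\pi v)+O\Bigl(\frac1n\Bigr)\right).
\end{equation}
The error term is uniform, so by continuity \eqref{final} also holds for
$u=v$. In view of \eqref{JL}, this is \eqref{universality} when $u,v>0$, and
Theorem \ref{main} is proved.\qed

\end{document}
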